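# A short proof of the bounds for Sp(4) Kloosterman sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Man's local and global bounds for Kloosterman sums on Sp(4), for all Weyl elements, uniformly in the prime and the characters. Each sum is written as a p-adic integral. The long element then needs only a volume estimate in two variables, and the two elements of length three are covered by one formula. This formula also shows that three of Man's estimates are false as stated, in their dependence on the characters. We prove corrected forms of these three, and all the others at full strength.

## 1. Results

Let $G=\mathrm{Sp}(4)$, defined by the form $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and let $K=G(\mathbb Z_p)$. Let $U\subset G(\mathbb Q_p)$ be the group of matrices

$$v=v(x,y,z,t)=\begin{pmatrix}1&x&z+xy&y+xt\\0&1&y&t\\0&0&1&0\\0&0&-x&1\end{pmatrix}.$$

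Let $e$ be the standard character of $\mathbb Q_p/\mathbb Z_p$. For integers $m_i,n_i$ put

$$\psi(v)=e(m_1x+m_2t),\qquad \psi'(v)=e(n_1x+n_2t),\qquad \mu_i=\operatorname{ord}_p m_i,\qquad \nu_i=\operatorname{ord}_p n_i.$$

Weyl elements $w$ are represented by words in

$$s_\alpha=\begin{pmatrix}0&1&0&0\\-1&0&0&0\\0&0&0&1\\0&0&-1&0\end{pmatrix},\qquad s_\beta=\begin{pmatrix}1&0&0&0\\0&0&0&1\\0&0&1&0\\0&-1&0&0\end{pmatrix}.$$

We write $\alpha\beta$ for $s_\alpha s_\beta$, and so on, and $w_0=\alpha\beta\alpha\beta$. For $r,s\ge0$ let

$$\gamma=\operatorname{diag}(p^{-r},p^{r-s},p^r,p^{s-r})\,w,\qquad U_w=U\cap w^{-1}U^{T}w.$$

The local Kloosterman sum is

$$\mathrm{Kl}_w=\sum_{u\gamma v\,\in\, U(\mathbb Z_p)\backslash (U\gamma U_w\cap K)/U_w(\mathbb Z_p)}\psi(u)\psi'(v).$$

We also allow $\gamma$ to be multiplied on the left by a diagonal element of $K$.

**Theorem 1.** *The following hold with absolute implied constants. Each sum vanishes outside the ranges listed for it.*

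| $w$ | range | $\mathrm{Kl}_w$ |
|---|---|---|
| $1$ | $r=s=0$ | $=1$ |
| $\alpha$ | $s=0$ | $\ll p^{r/2}(m_1,n_1,p^r)^{1/2}$ |
| $\beta$ | $r=0$ | $\ll p^{s/2}(m_2,n_2,p^s)^{1/2}$ |
| $\alpha\beta$ | $s\le r$ | $\ll\min\{p^{2s}(m_1,p^{r-s}),\ p^r(m_2,p^s)^{1/2}(n_2,p^s)^{1/2}\}$ |
| $\beta\alpha$ | $2r\le s$ | $\ll\min\{p^{3r}(m_2,p^{s-2r}),\ p^s(m_1,n_1,p^r)\}$ |
| $\alpha\beta\alpha$ | $s\le r$ | $\ll p^{\frac r3+\frac{2s}3+\frac23\min(s+\mu_1,\,r+\nu_1)+\frac{\mu_2}3}$ |
| $\alpha\beta\alpha$ (†) | $r<s<2r$ | $\ll p^{r+\frac{\mu_2}2+\min(\frac s2+\mu_1,\,r-\frac s2+\nu_1)}$ |
| $\alpha\beta\alpha$ | $s=2r$ | $\ll p^{r+\min(\mu_2,\,r+\nu_1)}$ |
| $\beta\alpha\beta$ | $r\le s/2$ | $\ll p^{\frac{s+r+\mu_1}2+\frac12\min(2r+\mu_2,\,s+\nu_2)}$ |
| $\beta\alpha\beta$ | $s/2<r<s$ | $\ll p^{s-\frac r2+\frac{\mu_1}2+\frac12\min(2r+\mu_2,\,s+\nu_2)}$ |
| $\beta\alpha\beta$ | $r=s$ | $\ll p^{s+\min(\mu_1,\nu_2)}$ |
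| $w_0$ | all $r,s$ | $\ll (s+1)(m_1m_2,n_1n_2,p^{r+s})^{1/2}\,p^{\frac{r+s}2+\min(\frac{3s}4,\,\frac r2+\frac s4,\,r)}$ |

For $c_1,c_2\in\mathbb N$, the global sum $\mathrm{Kl}_w(c_1,c_2)$ is the product over all $p$ of the local sums with $\gamma=\operatorname{diag}(c_1^{-1},c_1/c_2,c_1,c_2/c_1)\,w$.

**Theorem 2.** *We have $\mathrm{Kl}_1(1,1)=1$ and $\mathrm{Kl}_w(c_1,c_2)\ll_\varepsilon (c_1c_2)^\varepsilon B_w$, with $B_w$ as below. Each sum vanishes outside the stated range.*

| $w$ | range | $B_w$ |
|---|---|---|
| $1$ | $c_1=c_2=1$ | $1$ |
| $\alpha$ | $c_2=1$ | $(m_1,n_1,c_1)^{1/2}c_1^{1/2}$ |
| $\beta$ | $c_1=1$ | $(m_2,n_2,c_2)^{1/2}c_2^{1/2}$ |
| $\alpha\beta$ | $c_2\mid c_1$ | $\big(c_2^2(m_1,c_1/c_2),\ c_1(m_2,c_2)^{1/2}(n_2,c_2)^{1/2}\big)$ |
| $\beta\alpha$ | $c_1^2\mid c_2$ | $\big(c_1^3(m_2,c_2/c_1^2),\ c_2(m_1,n_1,c_1)\big)$ |
| $\alpha\beta\alpha$ (†) | $c_2\mid c_1^2$ | $(m_1,n_1^*,c_1)(m_2,c_2)(c_1,c_2)(c_1c_2)^{1/3}$ |
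| $\beta\alpha\beta$ (†) | $c_1\mid c_2$ | $(m_1,c_1)(m_2,n_2^*,c_2)(c_1^2,c_2)c_1^{-1/2}c_2^{1/2}$ |
| $w_0$ | all $c_1,c_2$ | $(m_1m_2,n_1n_2,c_1c_2)^{1/2}(c_1,c_2)^{1/2}c_1^{1/2}c_2^{3/4}$ |

*Here $n_1^*=n_1c_1/(c_1,c_2)$ and $n_2^*=n_2c_2/(c_1^2,c_2)$. A gcd involving square roots is formed by taking the smaller exponent at each prime.*

### Previous work

Apart from the rows marked (†), these bounds are Theorems 1.1 and 1.2 of Man [M1]. His local bound for $w_0$ lacks the third entry of the minimum, which gives an improvement when $s>2r$.

In the row (†) of Theorem 1, [M1] states the bound

$$p^{r+\min(\mu_2,\,r+\nu_1)}+p^{r+\min(s/2+\mu_1,\,r-s/2+\nu_1)}.\tag{1}$$

In the rows (†) of Theorem 2, it has $n_i$ in place of $n_i^*$. **These three statements are false**, as §8 shows. Our versions keep the same powers of the moduli. They imply the original statements when, respectively, $p\nmid m_2$, $(m_1,c_1)\mid n_1$, and $(m_2,c_2)\mid n_2$.

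Man's proof is the only one I know for these uniform bounds. It takes coset representatives and orbit counts from [M2], and solves systems of congruences to find the phases. It then applies Stevens' stratification [S], with four cases and further subcases for each element of length three. For $\beta\alpha$ it quotes Larsen's GL(3) bound [BFG, Appendix].

Recent papers obtain power savings for the long element on Sp(4) at deep level [CCL], on $G_2$ [CLYY], and on all split groups [CCLY]. The last of these uses the Casselman–Shalika formula. They fix a generic character and allow constants depending on $p$, so they do not imply the theorems above.

### What is new

1. Every phase is read off as a single quotient of minors. No coset representatives or orbit counts are needed.
2. Both elements of length three have the same formula, (7). Off one line in the $(r,s)$-plane, it evaluates the sum exactly in terms of Ramanujan sums.
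3. For $w_0$, the counting is replaced by the identity $y(y+xt)=t(z+xy)-(zt-y^2)$.

Several ideas are borrowed. The use of minors goes back to [BFG]. Averaging over a torus is due to Stevens, and the sums in Lemma 3 also occur in [M1]. The pieces in §5 are modelled on the strata of Dąbrowski and Reeder [DR], which Blomer and Man [BM] used for GL(n). We use no result from these papers.

## 2. Exponential sums

Write $\langle\lambda\rangle=\max(1,|\lambda|)$ for $\lambda\in\mathbb Q_p$, and $\|\cdot\|$ for the maximum norm. Give $\mathbb Z_p$ measure $1$, and let $\mathbb E$ denote a mean value. Put

$$O_0=\mathbb Z_p,\qquad O_a=\mathbb Z_p^\times\ \ (a>0),\qquad \omega_a=\operatorname{vol}O_a,\qquad I_a(\lambda)=\int_{O_a}e(\lambda\xi)\,d\xi.$$

By orthogonality,

$$|I_a(\lambda)|\le\langle\lambda\rangle^{-1},\qquad I_a(\lambda)=0\ \text{ if }|\lambda|>p.\tag{2}$$

For $P,Q>0$ and fixed $\sigma,\sigma'>0$, summing two geometric series gives

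$$\sum_{X\in p^{\mathbb Z}}\min(PX^{-\sigma},QX^{\sigma'})\ll (P^{\sigma'}Q^{\sigma})^{1/(\sigma+\sigma')}.\tag{3}$$

We quote two classical estimates. The first is the Weil–Salié bound (see [IK, Chapters 11 and 12]): for $A,B\in\mathbb Q_p$,

$$\mathbb E_{\xi\in\mathbb Z_p^\times}\,e(A\xi+B/\xi)\ll\max(1,|A|,|B|)^{-1/2}.\tag{4}$$

The second is due to Deligne [D], in the form given by Katz [K, Theorem 4.1.1]: for $k\in\{1,2\}$ and $\lambda\in\mathbb F_p^\times$,

$$\Big|\sum_{x_i\in\mathbb F_p,\ x_1^kx_2x_3=\lambda}e\Big(\frac{x_1+x_2+x_3}p\Big)\Big|\le(k+2)p.\tag{5}$$

Man uses equivalent estimates, and neither can be avoided. Up to constants, (4) is the case $w=\alpha$ of Theorem 1. By (6) below, (5) is the case $(w,r,s)=(\beta\alpha,1,3)$ or $(\alpha\beta,2,1)$.

We extend (5) to prime powers by the usual stationary phase argument (compare [DF]).

**Lemma 3.** *For $k\in\{1,2\}$ and $A,B,C\in\mathbb Q_p$,*

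$$\mathbb E_{\xi,\eta\in\mathbb Z_p^\times}\,e(A\xi+B\eta+C\xi^{-k}\eta^{-1})\ll\max(1,|A|,|B|,|C|)^{-1}.$$

*Proof.* Let the maximum be $p^\ell$; we may assume $\ell\ge1$. Put $(a,b,c)=p^\ell(A,B,C)$.

Suppose $\ell=1$. We must show that the sum over $(\mathbb F_p^\times)^2$ is $O(p)$. If $p\nmid abc$, this is (5). Otherwise the sum over one of the variables has modulus $1$, except when $k=2$, $p\mid a$ and $p\nmid bc$. In that case replace $\eta$ by $\eta/\xi$. The phase becomes $(b\eta+c/\eta)/(p\xi)$, so the $\xi$-sum is $-1$ for all but at most two $\eta$.

Suppose $\ell\ge2$. Put $j=\lfloor\ell/2\rfloor$ and $M=c\xi^{-k}\eta^{-1}$. Multiply $\xi$ and $\eta$ by $1+p^{\ell-j}u$ and $1+p^{\ell-j}v$, and average over $u,v\in\mathbb Z_p$. This restricts the integral to the set where

$$a\xi\equiv kM,\qquad b\eta\equiv M\pmod{p^j}.$$

If this set is nonempty, then $c$ is a unit, since otherwise $p$ divides $a,b,c$. Hence $b$ is a unit too. With $\eta=\lambda\xi$, the congruences become $kb\lambda\equiv a$ and $b\lambda^2\xi^{k+2}\equiv c$. They have $O(1)$ solutions modulo $p^j$, so the mean is $O(p^{-2j})$. This suffices if $\ell$ is even or $p\le3$.

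Otherwise, parametrize each solution class by $(\xi(1+p^ju),\eta(1+p^jv))$. Modulo $\mathbb Z_p$, the phase is a constant plus $p^{-1}$ times an integral quadratic polynomial with leading part

$$M\big(\tfrac12k(k+1)u^2+kuv+v^2\big).$$

The discriminant $-k(k+2)M^2$ is a unit, so the Gauss sum gives the remaining factor $p^{-1}$. ∎

## 3. The sum as an integral

Let $\rho_1,\dots,\rho_4$ be the rows of $v$. Up to constant units, rows $3,4,2$ of $\gamma v$ are $p^r\rho_i$, $p^{s-r}\rho_j$, $p^{r-s}\rho_l$, with indices as below. The table also lists the free coordinates of $U_w$; the others are zero.

| $w$ | $1$ | $\alpha$ | $\beta$ | $\alpha\beta$ | $\beta\alpha$ | $\alpha\beta\alpha$ | $\beta\alpha\beta$ | $w_0$ |
|---|---|---|---|---|---|---|---|---|
| $i,j,l$ | 3,4,2 | 4,3,1 | 3,2,4 | 2,3,1 | 4,1,3 | 1,4,2 | 2,1,3 | 1,2,4 |
| $U_w$ | none | $x$ | $t$ | $y,t$ | $x,z$ | $x,y,z$ | $y,z,t$ | all |

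For vectors $f,g$, let $[f:g]$ denote the quotient $f_q/g_q$ at any coordinate $q$ with $|g_q|=\|g\|$. Coordinates of exterior products are ordered $12,13,14,23,24,34$.

**Lemma 4.** *We have*

$$\mathrm{Kl}_w=\int_\Omega e(m_1\kappa_1+m_2\kappa_2+n_1x+n_2t)\,dv,\qquad \Omega=\{v\in U_w:\ \|\rho_i\|=p^r,\ \|\rho_i\wedge\rho_j\|=p^s\},$$

*where, modulo $\mathbb Z_p$ and up to unit factors depending only on $\gamma$,*

$$\kappa_1=p^{s-2r}[\rho_j:\rho_i],\qquad \kappa_2=p^{2r-2s}[\rho_i\wedge\rho_l:\rho_i\wedge\rho_j].$$

*Proof.* Let $g\in G(\mathbb Q_p)$ have rows $g_1,\dots,g_4$. The norms $\|g_3\|$ and $\|g_3\wedge g_4\|$ are invariant under $U$ on the left and $K$ on the right. By the Iwasawa decomposition, both equal $1$ exactly when $g\in UK$.

Thus $v\in\Omega$ exactly when $u\gamma v\in K$ for some $u\in U$, and then the coset $U(\mathbb Z_p)u$ is unique. So the sum runs over $\Omega/U_w(\mathbb Z_p)$, and each coset has measure $1$.

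Write $g=\gamma v$ and $u=v(\kappa_1,*,*,\kappa_2)$. Rows $3,4,2$ of $ug$ are

$$g_3,\qquad g_4-\kappa_1g_3,\qquad g_2+*\,g_3+\kappa_2g_4.$$

Hence $g_4-\kappa_1g_3$ and $g_3\wedge g_2+\kappa_2\,g_3\wedge g_4$ are integral. Read these at a unit coordinate of $g_3$ and of $g_3\wedge g_4$, respectively. ∎

We absorb the constant units and signs into $m_1,m_2\in\mathbb Z_p$. This changes no valuation.

**A normalization.** Right multiplication by $U_w(\mathbb Z_p)$ preserves $\Omega$, the integrand, and the measure in $y,z$. It translates $x$ and $t$, when they are free, by arbitrary elements of $\mathbb Z_p$. The integral over $y,z$ therefore depends only on $x,t$ modulo $\mathbb Z_p$, and we may represent the zero class by units.

So we assume $|x|\ge1$ whenever $x$ is free. Integration over $\langle x\rangle=p^c$ becomes $p^c\omega_c$ times the mean over $x=p^{-c}\xi$ with $\xi\in\mathbb Z_p^\times$, even for $c=0$. The same applies to $t$.

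**Lengths zero and one.** The case $w=1$ is immediate. For $w=\alpha$, Lemma 4 gives $s=0$, $x=p^{-r}\xi$, $\kappa_1=p^{-r}/\xi$ and $\kappa_2=0$. For $w=\beta$ it gives $r=0$, $t=p^{-s}\xi$, $\kappa_1=0$ and $\kappa_2=p^{-s}/\xi$. Both bounds follow from (4).

For lengths two and three we use the following notation.

| $w$ | $k$ | $h$ | $d$ | $m,\ m',\ n,\ n'$ |
|---|---|---|---|---|
| $\alpha\beta,\ \alpha\beta\alpha$ | $2$ | $s$ | $r-s$ | $m_1,m_2,n_1,n_2$ |
| $\beta\alpha,\ \beta\alpha\beta$ | $1$ | $r$ | $s-2r$ | $m_2,m_1,n_2,n_1$ |

Let $\mu,\mu',\nu$ be the valuations of $m,m',n$, and put $d^\pm=\max(\pm d,0)$.

## 4. Length two

For $\alpha\beta$ we have $\rho_2=(0,1,y,t)$ and $\rho_2\wedge\rho_3=(0,0,0,1,0,-t)$. The last coordinate of $\rho_2\wedge\rho_1$ is $y^2$. Put $y=p^{-r}\xi_1$ and $t=p^{-s}\xi_2$.

For $\beta\alpha$ we have $\rho_4=(0,0,-x,1)$, $\rho_1=(1,x,z,0)$ and $\rho_1\wedge\rho_4=(0,-x,1,-x^2,x,z)$. Put $z=p^{-s}\xi_1$ and $x=p^{-r}\xi_2$.

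In both cases $\Omega$ is empty if $d<0$. Otherwise it is given by $\xi_1\in O_d$ and $\xi_2\in\mathbb Z_p^\times$, and Lemma 4 reads

$$\mathrm{Kl}_w=p^{r+s}\omega_d\omega_h\ \mathbb E\ e\Big(\frac m{p^d\xi_1}+\frac{m'\xi_1^k}{p^h\xi_2}+\frac{n'\xi_2}{p^h}\Big),\tag{6}$$

with the first term omitted if $d=0$.

Put $A=\langle mp^{-d}\rangle$, $B=\langle m'p^{-h}\rangle$ and $C=\langle n'p^{-h}\rangle$. Theorem 1 asserts that $p^{-r-s}\mathrm{Kl}_w$ is

$$\ll\min(A^{-1},(BC)^{-1/2})\quad(k=2),\qquad\qquad\ll\min(A^{-1},B^{-1},C^{-1})\quad(k=1).$$

If $d>0$, both follow from Lemma 3 with $\xi=1/\xi_1$.

Let $d=0$, so that $A=1$. For $k=1$, the mean over $\xi_1$ vanishes unless $B=1$, and then (2) gives the bound $C^{-1}$. For $k=2$, write $\xi_1=\tau/\xi$ with $\tau\in\mathbb Z_p$, and average over units $\xi$. Lemma 3 and (3) give the bound

$$\int_{\mathbb Z_p}\frac{d\tau}{\max(B|\tau|^2,C)}\le\sum_{X\in p^{\mathbb Z}}\min\Big(\frac1{BX},\frac XC\Big)\ll(BC)^{-1/2}.$$

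## 5. Length three

**Proposition 5.** *For $w=\alpha\beta\alpha$ and $w=\beta\alpha\beta$,*

$$\mathrm{Kl}_w=p^{r+s}\sum_{d^-\le c\le h/k}J_c,\qquad J_c=\omega_a\omega_b\omega_c\ \mathbb E\ e\Big(\frac m{p^a\xi_1\xi_3}+\frac{m'F}{p^b}+\frac{n\xi_3}{p^c}\Big).\tag{7}$$

*Here $a=c+d$ and $b=h-kc$, the mean is over $(\xi_1,\xi_2,\xi_3)\in O_a\times O_b\times\mathbb Z_p^\times$, and*

$$F=p^{2d}\xi_2-2p^d\xi_1+\xi_1^2/\xi_2\quad(k=2),\qquad F=p^d\xi_2-\xi_1/\xi_2\quad(k=1).$$

*The term containing $1/\xi_1$ is omitted if $a=0$. The term containing $1/\xi_2$ is omitted if $b=0$.*

*Proof for $\alpha\beta\alpha$.* Substitute $y=x(\eta-\theta)$ and $z=x^2(2\theta-\eta)$, so that $dy\,dz=|x|^3d\eta\,d\theta$. Then

$$\begin{aligned}\rho_1&=(1,\ x,\ x^2\theta,\ x(\eta-\theta)),\\ \rho_1\wedge\rho_4&=(0,\ -x,\ 1,\ -x^2,\ x,\ x^2\eta),\\ \rho_1\wedge\rho_2&=(1,\ y,\ 0,\ x^2(\eta-2\theta),\ -y,\ -x^2(\eta-\theta)^2).\end{aligned}$$

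Write $x=p^{-c}\xi_3$ and $\eta=p^{-b}\xi_2$ with $\xi_2\in O_b$. The conditions defining $\Omega$ become

$$s=b+2c,\qquad \max(p^{b+c},p^{2c}|\theta|)=p^r.$$

The second says that $a=r-b-c\ge0$ and $\theta=p^{2c-r}\xi_1$ with $\xi_1\in O_a$. This piece of $\Omega$ has measure $p^{r+s}\omega_a\omega_b\omega_c$.

Since $\|\rho_4\|=p^c$, we have $|\kappa_1|\le p^a$, so $\kappa_1$ can be dropped if $a=0$. If $a>0$, coordinate $3$ gives $\kappa_1=-p^{s-2r}/(x\theta)=-p^{-a}/(\xi_1\xi_3)$.

If $b>0$, coordinate $34$ gives $\kappa_2=-p^{2d}(\eta-\theta)^2/\eta$. If $b=0$, coordinate $23$ gives $\kappa_2=-p^{2d}(\eta-2\theta)$. As $\theta=p^{-b-d}\xi_1$, both equal $-p^{-b}F$.

*Proof for $\beta\alpha\beta$.* Substitute $y=t\eta$ and $z=t(\eta^2-\theta)$, so that $dy\,dz=|t|^2d\eta\,d\theta$. Then

$$\begin{aligned}\rho_2&=(0,\ 1,\ t\eta,\ t),&\rho_1\wedge\rho_2&=(1,\ t\eta,\ t,\ t(\theta-\eta^2),\ -t\eta,\ -t^2\theta),\\ \rho_1&=(1,\ 0,\ t(\eta^2-\theta),\ t\eta),&\rho_2\wedge\rho_3&=(0,\ 0,\ 0,\ 1,\ 0,\ -t).\end{aligned}$$

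Write $t=p^{-c}\xi_3$ and $\eta=p^{-b}\xi_2$ with $\xi_2\in O_b$. The conditions become

$$r=b+c,\qquad\max(p^{2b+c},p^{2c}|\theta|)=p^s.$$

So $a=s-2b-c\ge0$ and $\theta=p^{2c-s}\xi_1$ with $\xi_1\in O_a$. The measure is again $p^{r+s}\omega_a\omega_b\omega_c$.

As before, $|\kappa_2|\le p^a$. If $a>0$, coordinate $34$ gives $\kappa_2=-p^{2r-2s}/(t\theta)=-p^{-a}/(\xi_1\xi_3)$.

If $b>0$, coordinate $3$ gives $\kappa_1=p^d(\eta-\theta/\eta)$. If $b=0$, coordinate $4$ gives $\kappa_1=p^d\eta$. As $\theta=p^{-2b-d}\xi_1$, both equal $p^{-b}F$. ∎

**Proposition 6.** *If $d\ne0$ or $b=0$, then*

$$J_c=I_a(mp^{-a})\,I_b(m'p^{-b-kd^-})\,I_c(np^{-c}).\tag{8}$$

*Proof.* If $b=0$ and $d\ge0$, then $F$ is integral, so the $\xi_2$-integral of $e(m'F)$ is $1=I_0(m')$.

Otherwise fix $\xi_1$. As a function of $\xi_2$, the quantity $p^{kd^-}F$ has the form

$$\xi_2+pf(\xi_2)\quad(d<0),\qquad\qquad \pm\xi_1^k/\xi_2+pf(\xi_2)\quad(d>0),$$

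where $f:O_b\to\mathbb Z_p$ is $1$-Lipschitz. In the second case $a,b>0$, so $\xi_1$ and $\xi_2$ are units. Each map is therefore an isometry of $O_b$ into itself. It permutes the residue classes modulo every power of $p$, and so preserves measure.

In all cases the $\xi_2$-integral gives the middle factor of (8), whatever $\xi_1$ is. Now integrate over $\xi_1$, and then over $\xi_3$. ∎

**Proposition 7.** *Put $\delta=\min(\mu,\nu+d)$ and $H=p^{h+kd^+-k\delta-\mu'}$. Then*

$$\mathrm{Kl}_w\ll p^{r+s}H^{-1/(k+1)},\tag{9}$$

$$|\mathrm{Kl}_w|\le3p^{r+s}H^{-1/k}\qquad\text{if }d\ne0.\tag{10}$$

*Proof.* We may assume that $\delta$ and $\mu'$ are finite. Put

$$X=\max(|mp^{-a}|,|np^{-c}|)=p^{c+d-\delta},\qquad Y=|m'p^{-b-kd^-}|.$$

Then $X^kY=H$, and different $c$ give different $X\in p^{\mathbb Z}$.

If $d\neq0$, then (2) and (8) show that $J_c=0$ for $X>p$, and that

$$|J_c|\le\langle X\rangle^{-1}Y^{-1/k}=H^{-1/k}\min(1,X).$$

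Summing over $X\le p$ gives (10).

Next we claim that in all cases

$$J_c\ll\int_{\mathbb Z_p}\frac{d\tau}{\max(X,Y|\tau|^k)}.\tag{11}$$

This is clear when (8) applies. In the remaining case, $d=0$ and $b>0$, substitute $\xi_1=(1-\tau)\xi_2^{2/k}$. Then $F=\tau^k\xi_2$. Lemma 3, with exponent $2/k$ and variables $\xi_2,\xi_3$, gives (11).

Insert $Y=HX^{-k}$ in (11) and sum using (3):

$$\sum_c|J_c|\ll H^{-1/(k+1)}\int_{\mathbb Z_p}|\tau|^{-k/(k+1)}d\tau\ll H^{-1/(k+1)}.\qquad∎$$

Written out, Proposition 7 gives $\mathrm{Kl}_w\ll p^E$ with the following exponents $E$.

| $w$ | $d\ge0$, by (9) | $d<0$, by (9) | $d<0$, by (10) |
|---|---|---|---|
| $\alpha\beta\alpha$ | $(r+4s+2\delta+\mu_2)/3$ | not needed | $r+s/2+\delta+\mu_2/2$ |
| $\beta\alpha\beta$ | $(3r+s+\delta+\mu_1)/2$ | $(r+2s+\delta+\mu_1)/2$ | $s+\delta+\mu_1$ |

In the first row $s+\delta=\min(s+\mu_1,r+\nu_1)$. In the second, $2r+\delta=\min(2r+\mu_2,s+\nu_2)$. This gives the first two bounds of Theorem 1 for each element. The last entry of the table is used in §7.

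In the third range ($s=2r$, respectively $r=s$), the only term of (7) has $a=b=0$ and $c=r$. By (2) and (8),

$$|\mathrm{Kl}_w|\le p^{r+s}\min(p^{\mu'-h},p^{\nu-r}),$$

which is the stated bound. If $s>2r$, respectively $r>s$, the sum (7) is empty.

## 6. The long element

Here $\gamma=\left(\begin{smallmatrix}0&-D^{-1}\\D&0\end{smallmatrix}\right)$ with $D$ diagonal. Put $R=p^r$ and $S=p^s$. Since

$$\rho_1\wedge\rho_2=(1,\ y,\ t,\ -z,\ -y,\ zt-y^2),$$

every point of $\Omega$ satisfies

$$|x|,\ |z+xy|,\ |y+xt|\le R,\qquad\quad |t|,\ |z|,\ |zt-y^2|\le S.\tag{12}$$

**Averaging.** For units $\lambda_1,\lambda_2$, let $\Lambda=\operatorname{diag}(\lambda_1\lambda_2,\lambda_2,\lambda_1^{-1},1)$. The map $g\mapsto\lambda_2^{-1}\Lambda g\Lambda$ preserves $K$ and sends $u\gamma v$ to $(\Lambda u\Lambda^{-1})\gamma(\Lambda^{-1}v\Lambda)$. It therefore permutes the double cosets, and it changes the phase to

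$$(m_1\kappa_1\lambda_1+n_1x/\lambda_1)+(m_2\kappa_2\lambda_2+n_2t/\lambda_2).$$

Average over $\lambda_1,\lambda_2$ and apply (4) twice. Using $|x|\le R$ and $|t|\le S$, we get

$$\mathrm{Kl}_{w_0}\ll\int_\Omega\frac{dv}{\langle n_1x\rangle^{1/2}\langle n_2t\rangle^{1/2}}\le(n_1,R)^{1/2}(n_2,S)^{1/2}\int_\Omega\frac{dv}{\langle x\rangle^{1/2}\langle t\rangle^{1/2}}.\tag{13}$$

**The volume of a fibre.** Fix $x,t$ with $|x|=X\ge1$ and $|t|=T\ge1$. Let $V$ be the measure of the set of $(y,z)$ with $v\in\Omega$, and put $M=\max(RT,S)$.

By (12), $V\le R^2$. Also, for each $y$, the variable $z$ lies in a ball of radius

$$\min(R,S/T)=RS/M.$$

Since (12) gives $|y|^2\le ST$, it follows that $V\le S^{3/2}$.

The identity $y(y+xt)=t(z+xy)-(zt-y^2)$ shows that $|y|\,|y+xt|\le M$. The larger of these two factors is at least $XT$. So $y$ lies within distance $\min(M^{1/2},M/(XT))$ of $0$ or of $-xt$. This gives $V\le2RS^{1/2}$ and $V\le2RS/(XT)$. Altogether,

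$$V\le2\min\Big(\frac{RS}{XT},\,L\Big),\qquad L=\min(S^{3/2},RS^{1/2},R^2).$$

**Summation.** The pairs $(x,t)$ with $\langle x\rangle=X$ and $\langle t\rangle=T$ have measure at most $XT$, and $T$ takes at most $s+1$ values. By (3), the last integral in (13) is

$$\ll\sum_T\sum_X\min\big(RS(XT)^{-1/2},\ L(XT)^{1/2}\big)\ll(s+1)(RSL)^{1/2}.$$

Hence $\mathrm{Kl}_{w_0}\ll(s+1)(n_1n_2,RS)^{1/2}(RSL)^{1/2}$.

Finally $\gamma^2=-1$, so $g\mapsto-g^{-1}$ sends $u\gamma v$ to $v^{-1}\gamma u^{-1}$. Exchanging $\psi$ and $\psi'$ therefore conjugates the sum, and the same bound holds with $m_1m_2$ in place of $n_1n_2$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

At each prime, Theorem 1 applies with $r=\operatorname{ord}_pc_1$ and $s=\operatorname{ord}_pc_2$. If $r=s=0$, the descriptions above give $\Omega=U_w(\mathbb Z_p)$, and the local factor is $1$. Over the other primes, the implied constants and the factors $s+1$ multiply to $O_\varepsilon((c_1c_2)^\varepsilon)$. This proves everything except the two bounds for length three.

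For these, note that $b+kd^-\le h$ in (7). So the local sum depends only on $m_1$ modulo $p^r$ and $m_2$ modulo $p^s$, and we may assume $\mu_1\le r$ and $\mu_2\le s$. Put $\delta^*=\min(\mu,\nu+d^+)$, so that $\delta^*\ge\max(\delta,0)$. The table in §5 gives $\mathrm{Kl}_w\ll p^E$ with

$$E=\delta^*+\mu_2+\min(r,s)+\frac{r+s}3\qquad(w=\alpha\beta\alpha,\ s\le2r),$$

$$E=\delta^*+\mu_1+\min(2r,s)+\frac{s-r}2\qquad(w=\beta\alpha\beta,\ r\le s).$$

Here we used (9) for $d\ge0$ and (10) for $d<0$. These are exactly the exponents of $p$ in $B_w$. ∎

## 8. The three corrections are necessary

Let $p$ be any prime and $j\ge1$.

**The local bound.** Take $w=\alpha\beta\alpha$, $(r,s)=(3j,4j)$, $m_1=p^j$ and $m_2=n_1=p^{2j}$. The middle factor of (8) is $I_b(p^{-b})$. Since $b=4j-2c$ is even, this vanishes unless $b=0$. Only $(a,b,c)=(j,0,2j)$ contributes, and

$$\mathrm{Kl}_{\alpha\beta\alpha}=p^{7j}(1-1/p)^2.$$

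But (1) equals $p^{5j}+p^{6j}$. So (1) fails, even with a constant depending on $p$. Our bound equals $p^{7j}$ here, so the coefficient $1/2$ of $\mu_2$ in it cannot be lowered.

**The global bounds.** Take $m_1=m_2=p^j$ and $n_1=n_2=1$. By (7) and (8),

$$\mathrm{Kl}_{\alpha\beta\alpha}(p^j,1)=\mathrm{Kl}_{\beta\alpha\beta}(1,p^j)=p^j(1-1/p).$$

With $n_i$ in place of $n_i^*$, Theorem 2 would bound these by $O(p^{j(1/3+\varepsilon)})$ and $O(p^{j(1/2+\varepsilon)})$, which is false.

## References

[BFG] D. Bump, S. Friedberg, D. Goldfeld, *Poincaré series and Kloosterman sums for SL(3,ℤ)*, Acta Arith. 50 (1988), 31–89.

[BM] V. Blomer, S. H. Man, *Bounds for Kloosterman sums on GL(n)*, Math. Ann. 390 (2024), 1171–1200.

[CCL] L. Cai, J. Chai, Y. Liu, *Bessel distributions and Kloosterman sums*, arXiv:2606.29852.

[CCLY] L. Cai, J. Chai, Y. Liu, M. Yang, *Kloosterman sums and Plücker height zeta functions*, arXiv:2610.41332.

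[CLYY] L. Cai, H. Liu, M. Yang, W. Yang, *Stevens' approach to Kloosterman sums on split groups*, arXiv:2610.24399.

[D] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569, Springer, 1977.

[DF] R. Dąbrowski, B. Fisher, *A stationary phase formula for exponential sums over ℤ/pᵐℤ and applications to GL(3)-Kloosterman sums*, Acta Arith. 80 (1997).

[DR] R. Dąbrowski, M. Reeder, *Kloosterman sets in reductive groups*, J. Number Theory 73 (1998).

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

[K] N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Ann. of Math. Studies 116, Princeton, 1988.

[M1] S. H. Man, *Symplectic Kloosterman sums and Poincaré series*, Ramanujan J. (2022). Statements are quoted from arXiv:2006.03036.

[M2] S. H. Man, *Fourier coefficients of Sp(4) Eisenstein series*, Acta Arith. (2024).

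[S] G. Stevens, *Poincaré series on GL(r) and Kloostermann sums*, Math. Ann. 277 (1987).
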